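\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{{\mathbb Z/l}}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Ztr}{\mathbb Z_{tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}

\title{A Thom Class Approach to Karoubi's\\ Construction in Motivic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nie's theorem, which splits the sheaf of
$C_l$-invariant cycles on $\A^{nl}$ and recovers the reduced power operations
from the $l$-th power of a cycle. The splitting is read off from one Thom class
and verified by one induction. Resolution of singularities is not needed, and the
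operations agree with Voevodsky's exactly.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $l$ be a prime, and let $k$ be a perfect field of characteristic different
from $l$ with a primitive $l$-th root of unity $\zeta$. Voevodsky \cite{V}
obtained the motivic reduced powers $P^j$ from the cohomology of a classifying
space, as Steenrod \cite{S} had done in topology. Nie \cite{N}, adapting an idea
of Karoubi \cite{K}, obtained them from a sheaf of invariant cycles. The aim of
this paper is to simplify the proof of Nie's theorem.

Write $z(V)=z_{equi}(V,0)$ for the sheaf of equidimensional cycles of relative
dimension zero on $V$, and $z^{\F}(V)=z(V)/l$. In the pointed $\A^1$-homotopy
category $H^{\A^1}_\bullet(k)$, the sheaf $z^{\F}(\A^n)$ is a model of
$K(\F,2n,n)$. Let $C_l$ rotate the $l$ factors of $\A^{nl}=(\A^n)^l$. The $l$-fold
fiber product $Z^l$ of a cycle $Z$ is invariant, so that $Z\mapsto Z^l$ is a map
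of pointed sheaves
\[
\cP:z^{\F}(\A^n)\to z^{\F}(\A^{nl})^{C_l}.
\]

\begin{main}\label{main}
Let $n\ge1$.
\begin{enumerate}
\item There is a canonical isomorphism in $H^{\A^1}_\bullet(k)$
\[
z^{\F}(\A^{nl})^{C_l}\cong\prod_{i=0}^{n(l-1)}K(\F,2n+2i,n+i)\times
\prod_{i=0}^{n(l-1)-1}K(\F,2n+2i+1,n+i).
\]
\item Let $D^i$ and $E^i$ be the components of $\cP$ in the first and second
products. Then $E^i=\beta\circ D^i$ for $0\le i<n(l-1)$, where $\beta$ is the
Bockstein.
\item $D^0$ is the identity, and $D^{n(l-1)}$ is the $l$-th cup power.
\item $D^i$ and $E^i$ vanish unless $l-1$ divides $i$, and $D^{j(l-1)}=P^j$ for
$0\le j\le n$.
\end{enumerate}
\end{main}

In \cite{N} the field is also assumed to admit resolution of singularities, and
the last equality is obtained up to nonzero constants. The proof there builds the
isomorphism summand by summand from localization triangles, first for lens spaces
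and then for the invariant cycles. A further decomposition is used for the
Bockstein, and a separate induction compares fixed points with homotopy fixed
points. We know of no other proof. The splitting is quoted from \cite{N}, in
characteristic zero, in later work such as \cite{Vo}.

We write down the map first. An invariant cycle on a representation gives a cycle
on the associated vector bundle over $BC_l$, and we pull back the Thom class along
it. The coefficients of this class are the components of the splitting. Adding one
character to the representation multiplies the class by an Euler class, and this
makes the map triangular with invertible diagonal. No second induction is then
needed for the comparison. Parts 2 and 3 come from two congruences for $Z^l$. Of
Voevodsky's operations we use only the definition, and no result of \cite{N} is
used.

Several ingredients are borrowed. Lemma \ref{model} is Voevodsky's argument from
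\cite{V2} and \cite[Theorem 16.8]{MVW}, which Voineagu \cite[\S3]{Vo} has already
made equivariant for $l=2$. The class of Section \ref{lens} is a linear form of
the construction in \cite[\S5]{V}. It is close to Riou's relative Thom isomorphism
\cite{R}, and it plays the role of Nie's map to homotopy fixed points. Our
induction uses the usual cofiber sequence of a representation sphere, as in
\cite{HVO}. The idea that the Bockstein of a power is a transfer goes back to
Steenrod \cite{S}; see \cite{R} for a motivic version of his argument. The two
congruences also occur in \cite[\S\S6, 7]{N}, the first of them following
\cite[\S8]{V}.

After the preparations of Sections \ref{back}--\ref{lens}, the four parts are
proved in Theorems \ref{part1}, \ref{part2}, \ref{part3} and \ref{part4}.

\section{Some background}\label{back}

Let $DM=DM^{eff}_-(k)$. A Nisnevich sheaf with transfers $A$ is identified with
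its image $C_*A$ in $DM$. We write $R\{i\}=R(i)[2i]$ and
$H^{p,q}(A,R)=\Hom_{DM}(A,R(q)[p])$. We use the following standard facts.

\medskip\noindent\emph{Weights.} Let $R,R'$ be $\Z$ or $\F$. By the cancellation
theorem \cite{V3},
\begin{equation}\label{wt}
\Hom(R\{i\},R'\{i\})=\Hom(R,R'),\qquad
\Hom(R\{i\},R'\{i'\}[p])=0\ \text{ for }i>i'.
\end{equation}
Also $M(\Gm)=\Z\oplus\Z\{1\}[-1]$, where the first summand is the point $1$ and
the second is $\mathcal O^*$ \cite[Lecture 4]{MVW}.

\medskip\noindent\emph{Thom classes} \cite[\S4]{V}. For a vector bundle $\xi$ of
rank $d$ on a smooth scheme, let $T(\xi)$ be the quotient sheaf
$\Ztr(\xi)/\Ztr(\xi-0)$. The Thom class $t_\xi:T(\xi)\to\Z\{d\}$ is natural for
pullbacks and isomorphisms of bundles. It is an isomorphism when the base is
$\operatorname{Spec}k$. One has $T(\xi\times\eta)=T(\xi)\otimes T(\eta)$ and
$t_{\xi\times\eta}=t_\xi\otimes t_\eta$. The Thom class of a line bundle restricts
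to $c_1$ on the zero section.

\medskip\noindent\emph{Underlying spaces} \cite[\S1]{V4}, \cite[\S1]{R}. The
Dold--Kan functor takes connective objects of $DM$ to $H^{\A^1}_\bullet(k)$. It
sends finite sums to products and $R(q)[p]$ to $K(R,p,q)$. Its left adjoint sends
smash products to tensor products. Hence a pointed map $X\to A$ pulls classes on
$A\otimes M(B)$ back to classes on $X\wedge B_+$, compatibly with products.

\medskip
From now on $G=C_l$, and $\rho$ is the character sending the generator to $\zeta$.
Every representation of $G$ is a sum of powers of $\rho$. We record two elementary
observations about an equivariant vector bundle $\xi$ on a smooth quasi-projective
$G$-scheme.

Let $S$ be the henselization of a smooth scheme at a point. An integral closed
subscheme of $S\times\xi$ that is finite and surjective over $S$ is local. Call
the image in $\xi$ of its closed point its \emph{center}. The subscheme lies over
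an open subset of $\xi$ exactly when its center lies in that subset. So the stalk
$T(\xi)(S)$ is free on the subschemes centered on the zero section, and $G$
permutes this basis. The invariants of a permutation module are free on the orbit
sums, and therefore
\begin{equation}\label{perm}
T(\xi)^G=\Ztr(\xi)^G/\Ztr(\xi-0)^G,\qquad (T(\xi)/l)^G=T(\xi)^G/l .
\end{equation}
These sheaves $T(\xi)$ and $T(\xi)^G$ are torsion free, so reducing them modulo
$l$ is the same as tensoring them with $\F$ in $DM$.

If $G$ acts freely on a scheme $Y$, then pullback along the Galois cover
$Y\to Y/G$ matches integral subschemes with orbit sums. Thus
\begin{equation}\label{free}
\Ztr(Y/G)=\Ztr(Y)^G,\qquad T(\xi/G)=T(\xi)^G\ \text{ for $\xi$ over $Y$}.
\end{equation}
This pullback is composition with the transposed graph, so it respects transfers.

\section{The total reduced power operation}

We first replace equidimensional cycles by finite ones.

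\begin{lem}\label{model}
For a representation $V$ there is an equivariant map $z(V)\to T(V)$, compatible
with products of cycles, which induces isomorphisms $z(V)^G\cong T(V)^G$ and
$z^{\F}(V)^G\cong T(V)^G/l$ in $DM$.
\end{lem}

\begin{proof}
Let $z^\circ\subset z(V)$ be the subsheaf with transfers of cycles on $U\times V$
whose support misses $U\times0$. Let $S$ be henselian local, and let
$Z\subset S\times V$ be closed, integral, quasi-finite and dominant over $S$. If
$Z$ meets $S\times0$, it contains the closed point of $S\times0$, and so it is
finite over $S$ by Zariski's main theorem. Hence
$z(V)(S)=z^\circ(S)\oplus T(V)(S)$ as $G$-modules. The natural map
$T(V)\to z(V)/z^\circ$, which respects products, is therefore an isomorphism, and
\[
0\to(z^\circ)^G\to z(V)^G\to T(V)^G\to0
\]
is exact.

The map $\A^1\times V\to V$, $(t,x)\mapsto tx$, is equivariant and is smooth over
$V-0$. Pulling back along it gives a natural equivariant map
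$z^\circ(U)\to z^\circ(U\times\A^1)$. This is the identity at $t=1$ and zero at
$t=0$, so $C_*(z^\circ)^G$ is contractible. Finally $z^{\F}(V)^G=z(V)^G/l$,
because each $z(V)(U)$ is a permutation module.
\end{proof}

For the trivial representation this is the usual identification of $z(\A^n)$ with
$\Z\{n\}$. We may thus regard the total operation as the map
\[
\cP:T(\A^n)/l\to T(\A^{nl})^G/l,\qquad Z\mapsto Z^l .
\]

For a representation $V$ of dimension $d$, identify $T(V)$ with $\Z\{d\}$ by the
Thom class. We have the inclusion and the norm,
\[
\kappa:T(V)^G\to\Z\{d\},\qquad N=\sum_{g\in G}g:\Z\{d\}\to T(V)^G .
\]

\begin{lem}\label{norm}
One has $\kappa N=l$, and $\kappa$ has a section in $DM$.
\end{lem}

\begin{proof}
Each $g$ preserves the Thom class, so $\kappa N=l$. In a basis of eigenvectors,
define $f:V\to\A^d$ by $f(x)=(x_1^l,\dots,x_d^l)$. This map is invariant, finite
and flat of degree $l^d$, and $f^{-1}(0)=\{0\}$. Its transposed graph gives
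$\sigma:T(\A^d)\to T(V)^G$ with $f_*\kappa\sigma=l^d$. But $x\mapsto x^l$ acts as
$l$ on $T(\A^1)=\mathcal O^*[1]$, so $f_*=l^d$ in
$\operatorname{End}(\Z\{d\})=\Z$. Hence $\kappa\sigma=1$.
\end{proof}

\section{Thom classes over lens spaces}\label{lens}

Let $Y$ be a smooth quasi-projective scheme with a free $G$-action, and let
$B=Y/G$. A representation $V$ of dimension $d$ gives a vector bundle
$V_B=(V\times Y)/G$ on $B$. Let $L$ be any vector bundle on $B$, with pullback
$L_Y$. A product of invariant cycles is invariant, so \eqref{free} gives a pairing
\[
\mu_L:T(V)^G\otimes T(L)=T(V)^G\otimes T(L_Y)^G\to T(V\times L_Y)^G=T(V_B\oplus L).
\]
We view it in $DM$ through the canonical map from the derived tensor product to
the underived one. For the zero bundle, $T(0)=M(B)$. Define
\[
\Theta_V=t_{V_B}\circ\mu_0\ \in\ H^{2d,d}(T(V)^G\otimes M(B),\Z).
\]
This class is natural in $Y$.

\begin{lem}\label{theta}
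\begin{enumerate}
\item[(a)] At the image of a rational point of $Y$, the class $\Theta_V$ restricts
to $\kappa$.
\item[(b)] $t_{V_B\oplus L}\circ\mu_L=\Theta_V\cdot t_L$.
\item[(c)] If $V=W\oplus\rho^b$ and $\iota:T(W)^G\to T(V)^G$ is the inclusion,
then $\iota^*\Theta_V=\Theta_W\cdot b\,c_1(\rho_B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The point identifies $V$ with a fiber of $V_B$, and over it $\mu_0$ is the
inclusion of $T(V)^G$ in $T(V)$.

(b) Both sides are pullbacks of $t_{V_B}\otimes t_L$ along maps of sheaves
$T(V)^G\otimes T(L)\to T(V_B\times L)$. On the left, $\mu_L$ is followed by
$V_B\oplus L\subset V_B\times L$. On the right, the diagonal $L\to B\times L$ is
followed by $\mu_0\otimes1$. Finite correspondences can be compared on geometric
generic fibers. There both maps send an invariant cycle $\sum n_i[x_i]$ and a
point $e\in L$ over the orbit of $y\in Y$ to $\sum n_i[(x_i,y),e]$.

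(c) Apply (b) to $W$ and $L=(\rho^b)_B$, and restrict to the zero section of $L$.
\end{proof}

Now take $Y=\rho^{\oplus r}-0$ with $r\ge d+2$, so that $B$ is a lens space. Let
$*\in B$ be the image of $(1,0,\dots,0)$, and let $v=c_1(\rho_B)$ modulo $l$.
Since $\rho^l$ is trivial, $v=\beta u$ for a class $u\in H^{1,1}(B,\F)$, which we
normalize to vanish at $*$. Voevodsky's computation \cite[\S6]{V} gives, for
$A\in DM$ and with coefficients $\F$,
\begin{equation}\label{basis}
H^{*,*}(A\otimes M(B))=\bigoplus_{s=0}^{r-1}
\bigl(H^{*,*}(A)\,v^s\oplus H^{*,*}(A)\,uv^s\bigr).
\end{equation}
We recall the reason. The scheme $B$ is the complement of the zero section in
$\mathcal O(-l)$ over $\mathbb P^{r-1}$. The Euler class of this bundle is zero
modulo $l$, so the Gysin sequence breaks into short exact sequences. Their outer
terms are free on the $v^s$ by the projective bundle theorem. The residue of $u$
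is nonzero, since otherwise $u$ would come from
$H^{1,1}(\mathbb P^{r-1})=H^{1,1}(k)$ and would vanish.

Expand $\Theta_V$ modulo $l$ by \eqref{basis}. For $0\le i\le d$ let
\[
a_i=a_i^V:T(V)^G\to\F\{i\}
\]
be the coefficient of $v^{d-i}$. By naturality it does not depend on $r$. Parts
(a) and (c) of Lemma \ref{theta} give
\begin{equation}\label{coef}
a_d^V=\kappa\bmod l,\qquad a_i^V\circ\iota=b\,a_i^W\quad(i<d).
\end{equation}

\section{The fixed point sheaf}

\begin{thm}\label{split}
Let $V$ be a representation with $\dim V=d$ and $\dim V^G=n$. Then
\[
\phi_V=(a_n,\dots,a_{d-1},\kappa):\ T(V)^G\longrightarrow
Q_V:=\bigoplus_{i=n}^{d-1}\F\{i\}\oplus\Z\{d\}
\]
is an isomorphism in $DM$.
\end{thm}

\begin{proof}
We induct on $d-n$, the case $d=n$ being trivial. Write $V=W\oplus\rho^b$ with $b$
prime to $l$. Let $G$ act on $\A^1$ and $\Gm$ by $\rho^b$. For $X$ either of
these, let $T_X$ be the invariants in $T$ of the bundle $W\times X\to X$. A cycle
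centered on $0\times\A^1$ is centered either on $0\times\Gm$ or at the origin.
This partition of the bases of the stalks is $G$-stable, so
\[
0\to T_{\Gm}\to T_{\A^1}\to T(V)^G\to0
\]
is exact.

Scaling contracts $\A^1$ equivariantly. Hence the projection
$T_{\A^1}\to T(W)^G$ is an isomorphism in $DM$, and it turns the second map into
$\iota$. Let $y$ be the coordinate on $\Gm$, and let $x_i$ be coordinates on $W$
with characters $\rho^{be_i}$. The functions $x_iy^{-e_i}$ and $y^l$ identify
$(W\times\Gm)/G$ with the trivial bundle $\A^{d-1}\times\Gm$. By \eqref{free} we
obtain a distinguished triangle
\[
\Z\{d-1\}\oplus\Z\{d\}[-1]\to T(W)^G\xrightarrow{\ \iota\ }T(V)^G\to .
\]
The summand $\Z\{d-1\}=T(W)$ is the fiber over $y^l=1$. A cycle $Z$ in this fiber
pulls back to $\sum_g g(Z\times1)$, so the summand maps to $T(W)^G$ by $N$.

By induction, $\phi_W$ identifies $T(W)^G$ with $Q_W$. By \eqref{wt}, the only
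nonzero entry of the first map of the triangle is then
$\kappa N=l:\Z\{d-1\}\to\Z\{d-1\}$. Its cone is therefore $Q_V$. More precisely,
let $\tau:Q_W\to Q_V$ be reduction modulo $l$ in weight $d-1$ and the identity in
lower weights. Then there is an isomorphism
\[
\psi:Q_V\to T(V)^G\quad\text{with}\quad\psi\tau\phi_W=\iota .
\]

It remains to show that the endomorphism $\phi_V\psi$ of $Q_V$ is invertible. It
is triangular by \eqref{wt}. For $n\le i<d$, formula \eqref{coef} gives
\[
a_i^V\psi\tau\phi_W=b\,a_i^W=b\,\mathrm{pr}_i\tau\phi_W,
\]
so the diagonal entry in weight $i$ is the unit $b\in\F$. Let $\sigma$ be the
section of $\kappa$ from Lemma \ref{norm}. By \eqref{wt}, $\psi^{-1}\sigma$ lands
in the summand $\Z\{d\}$. Since $(\kappa\psi)(\psi^{-1}\sigma)=1$, the diagonal
entry in weight $d$ is $\pm1$.
\end{proof}

A morphism $a:A\to\F(q)[p]$ has an $\F$-linear extension
\[
\bar a:A\otimes\F\xrightarrow{a\otimes1}\F(q)[p]\otimes\F\to\F(q)[p],
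\]
where the last map is multiplication. For $A=\F$, the resolution
$\Z\xrightarrow{l}\Z$ of $A$ shows that $A\otimes\F$ is the complex
$\F\xrightarrow{0}\F$. Its projections to $\F$ and $\F[1]$ are the extensions of
the identity and, up to sign, of $\beta$.

In the rest of the paper $V=\A^{nl}$, so that $V^G$ is the diagonal $\A^n$. Put
\[
A=T(V)^G,\qquad m=n(l-1),\qquad
g_i=(-1)^{\,n-\lfloor i/(l-1)\rfloor}\,a^V_{n+i}\quad(0\le i\le m).
\]

\begin{thm}\label{part1}
The maps $\bar g_i$ for $0\le i\le m$ and $\overline{\beta g_i}$ for $0\le i<m$
define an isomorphism
\[
z^{\F}(\A^{nl})^G\cong A/l\cong\bigoplus_{i=0}^{m}\F\{n+i\}\oplus
\bigoplus_{i=0}^{m-1}\F\{n+i\}[1]
\]
in $DM$, and hence an isomorphism of the underlying spaces.
\end{thm}

\begin{proof}
Use Lemma \ref{model}, tensor Theorem \ref{split} with $\F$, and split each
$\F\otimes\F$ as above.
\end{proof}

The definition of this isomorphism involves no choice other than $\zeta$. The
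components of $\cP$ are
\[
D^i=\bar g_i\circ\cP,\qquad E^i=\overline{\beta g_i}\circ\cP .
\]

\section{Bockstein homomorphisms}

Let $X=T(\A^n)/l$, viewed as a pointed sheaf of sets. Let
$\beta_A:A/l\to A/l[1]$ be the Bockstein of the extension $A/l^2$.

\begin{lem}\label{transfer}
There is a map $\gamma:X\to T(V)/l[1]$ in $H^{\A^1}_\bullet(k)$ with
$\beta_A\circ\cP=N[1]\circ\gamma$.
\end{lem}

\begin{proof}
For an abelian sheaf $C$, maps $X\to C[1]$ in the simplicial homotopy category
classify $C$-torsors on $X$ \cite[\S4.1]{MV}. The map $\beta_A\circ\cP$ classifies
the torsor of lifts of $\cP$ to $A/l^2$. On the cover $T(\A^n)\to X$ this torsor
has the section $y\mapsto y^l$. Two lifts of a section $x$ of $X$ have the form
$y$ and $y+lw$, with $w$ unique. Expanding the product gives
\[
(y+lw)^l\equiv y^l+l\,N(w\times y^{l-1})\pmod{l^2}.
\]
So the torsor has the \v Cech cocycle $(y,y+lw)\mapsto N(w\times x^{l-1})$. The
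expression $w\times x^{l-1}$ is additive in $w$, so it is itself a cocycle with
values in $T(V)/l$. It vanishes over $x=0$. Take $\gamma$ to be its class.
\end{proof}

\begin{thm}\label{part2}
$E^i=\beta\circ D^i$ for $0\le i<m$.
\end{thm}

\begin{proof}
Since $\beta$ is a derivation for the multiplication of $\F$,
\[
\beta\circ\bar g_i=\overline{\beta g_i}\pm\bar g_i[1]\circ\beta_A .
\]
Compose with $\cP$. By Lemma \ref{transfer} the last term becomes
$\pm\overline{g_iN}[1]\circ\gamma$. But $g_iN:\Z\{nl\}\to\F\{n+i\}$ is zero by
\eqref{wt}.
\end{proof}

\section{The first and last operations}

\begin{thm}\label{part3}
$D^m$ is the $l$-th cup power, and $D^0$ is the identity.
\end{thm}

\begin{proof}
By \eqref{coef}, $\bar g_m$ is the inclusion $A/l\to T(V)/l$. So $D^m$ is the map
$Z\mapsto Z^l$ into $T(\A^{nl})/l$, which represents the cup power.

To describe $g_0$, consider the average $p:V\to\A^n$,
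$p(x)=(x_1+\dots+x_l)/l$. We claim that $p_*:\Ztr(V)^G\to T(\A^n)/l$ kills
$\Ztr(V-0)^G$. It suffices to consider an orbit sum in a stalk. If it is centered
on the diagonal, its image is centered on $\A^n-0$, and so is zero in $T(\A^n)$.
Otherwise it is pulled back from $(V-\A^n)/G$, by \eqref{free}. Then its image is
divisible by $l$, because $p$ factors through this quotient of degree $l$. This
proves the claim, and by \eqref{perm} we get a morphism of sheaves with transfers
\[
\alpha:A\to T(\A^n)/l=\F\{n\}.
\]

By Theorem \ref{split} and \eqref{wt}, $\alpha$ is a multiple of $g_0$. On the
diagonal $T(\A^n)\subset A$, the map $\alpha$ is reduction modulo $l$. Each
nontrivial character occurs $n$ times in $V$. So by \eqref{coef} the restriction
of $g_0$ to the diagonal is reduction multiplied by $(-1)^n((l-1)!)^n$, and this
constant is $1$ in $\F$. Hence $g_0=\alpha$, and $D^0$ is the map of sheaves
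$Z\mapsto p_*(Z^l)$.

Since $l\ne\operatorname{char}k$, a finite correspondence modulo $l$ is determined
by its geometric generic fiber. If that of $Z$ is $\sum n_i[x_i]$, then that of
$p_*(Z^l)$ is
\[
\sum_{i_1,\dots,i_l}n_{i_1}\cdots n_{i_l}
\Bigl[\frac{x_{i_1}+\dots+x_{i_l}}{l}\Bigr]
\equiv\sum_in_i^l[x_i]\equiv\sum_in_i[x_i]\pmod l,
\]
because the nonconstant tuples fall into $G$-orbits of $l$ equal terms.
\end{proof}

\section{Comparison with Voevodsky's operations}

We recall the two steps in the definition of the $P^j$.

The first step \cite[Constructions 5.1 and 5.3]{V} attaches to a free $G$-scheme
$Y$ a total power $P_Y\in\widetilde H^{2nl,nl}(X\wedge B_+,\F)$, where
$X=T(\A^n)/l$ and $B=Y/G$. One replaces $B$ by an affine scheme that is an affine
space bundle over it, which does not change cohomology, and chooses a bundle $L$
with $V_B\oplus L\cong\mathcal O^h$. For a cycle $Z$, one descends $Z^l\times Y$
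to $V_B$ and takes its fiber product over $B$ with the identity correspondence of
$L$. The trivialization turns this into a map $X\wedge Th(L)\to T(\A^h)/l$. Its
class is $P_Y\cdot t_L$, and this determines $P_Y$ by the Thom isomorphism.

The same construction for the symmetric group gives a class $P_l$ on
$X\wedge(BS_l)_+$. By construction it pulls back to $P_Y$ along the map
$B\to BS_l$ induced by $G\subset S_l$. The second step \cite[\S6 and (9.1)]{V}
defines the operations by the unique expansion
\begin{equation}\label{def}
P_l=\sum_{s\ge0}\bigl(P^{n-s}\,\mathbf d^s+B^{n-s-1}\,\mathbf c\,\mathbf d^s\bigr).
\end{equation}
Here $\mathbf c$ and $\mathbf d$ are the generators of the cohomology of $BS_l$.
On the lens space they restrict to $-uv^{l-2}$ and $-v^{l-1}$.

\begin{thm}\label{part4}
$D^{j(l-1)}=P^j$ for $0\le j\le n$. If $l-1$ does not divide $i$, then $D^i=0$ and
$E^i=0$.
\end{thm}

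\begin{proof}
The cycle formed in the first step is the image under $\mu_L$ of $\cP(Z)$ and the
identity of $L$. The trivialization carries the tautological class of $T(\A^h)$ to
$t_{V_B\oplus L}$. So Lemma \ref{theta}(b), tensored with $\F$, says that
\[
P_Y=\cP^*(\Theta_V\otimes\F).
\]
On the lens space, the coefficient of $v^{m-i}$ in $P_Y$ is therefore
$\bar a_{n+i}\circ\cP$. By \eqref{def}, this coefficient is $(-1)^{n-j}P^j$ if
$i=j(l-1)$, and is zero otherwise. The sign is the one in the definition of $g_i$.
The assertion about $E^i$ follows from Theorem \ref{part2}.
\end{proof}

This completes the proof of Main Theorem \ref{main}.

\begin{rmk}
The splitting can be characterized without classifying spaces. Fix a complete flag
of subrepresentations from $V^G$ to $V$. Along it, the isomorphisms $\phi$ have
two properties. Their last component is $\kappa$, and they carry $\iota$ to $\tau$
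up to units on the summands. The second property follows from \eqref{coef} and
from $\kappa\iota=0$, which holds because $H^{2,1}(k,\Z)=0$. These are the
properties of the splitting on which \cite[\S\S7, 8]{N} relies.

Any other family $\phi'$ with these properties differs from $\phi$ only by units
on the summands. Indeed, at the step of dimension $d$, the automorphism
$\phi'\phi^{-1}$ acts by a scalar on each summand of weight at most $d-2$, by
induction. On the two remaining summands, \eqref{wt} and the equality of the last
components exclude off-diagonal entries.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{HVO} Heller, J.; Voineagu, M.; {\O}stv{\ae}r, P. A., {\it Topological
comparison theorems for Bredon motivic cohomology.} arXiv:1602.07500.

\bibitem{K} Karoubi, M., {\it Produit cyclique d'espaces et op\'erations de
Steenrod.} The Arnold--Gelfand mathematical seminars, 281--323, Birkh\"auser,
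1997.

\bibitem{MVW} Mazza, C.; Voevodsky, V.; Weibel, C., {\it Lecture notes on motivic
cohomology.} Clay Mathematics Monographs 2, Amer. Math. Soc., 2006.

\bibitem{MV} Morel, F.; Voevodsky, V., {\it $\A^1$-homotopy theory of schemes.}
Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{N} Nie, Z., {\it Karoubi's construction for motivic cohomology
operations.} arXiv:math/0603458.

\bibitem{R} Riou, J., {\it Op\'erations de Steenrod motiviques.} arXiv:1207.3121.

\bibitem{S} Steenrod, N. E.; Epstein, D. B. A., {\it Cohomology operations.} Ann.
of Math. Stud. 50, Princeton Univ. Press, 1962.

\bibitem{V2} Voevodsky, V., {\it Motivic cohomology groups are isomorphic to
higher Chow groups in any characteristic.} Int. Math. Res. Not. 2002, no. 7,
351--355.

\bibitem{V} Voevodsky, V., {\it Reduced power operations in motivic cohomology.}
Publ. Math. IH\'ES 98 (2003), 1--57.

\bibitem{V3} Voevodsky, V., {\it Cancellation theorem.} Doc. Math., Extra Volume
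Suslin (2010), 671--685.

\bibitem{V4} Voevodsky, V., {\it Motivic Eilenberg--MacLane spaces.} Publ. Math.
IH\'ES 112 (2010), 1--99.

\bibitem{Vo} Voineagu, M., {\it About Bredon motivic cohomology of a field.}
arXiv:1808.07680.

\end{thebibliography}
\end{document}
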